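\documentclass[sort&compress,review]{elsarticle}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\begin{document}

\begin{frontmatter}

\title{An isospin bound on electroweak effects in the extraction of the CKM angle~$\gamma$ from $B\to D\pi$ decays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Second-order weak interactions shift the value of $\gamma$ extracted from $B\to D\pi$ decays. The existing limit, $|\delta\gamma^{D\pi}/\gamma|\lesssim10^{-4}$, assumes that an unknown ratio of hadronic matrix elements is not fine tuned. We show that isospin expresses this ratio through two decay amplitudes whose moduli are measured. We also find a previously omitted term proportional to $m_s^2$, which more than doubles the CP-odd short-distance coefficient. For the local leading-logarithmic contribution we obtain $|\delta\gamma^{D\pi}/\gamma|<1.6\cdot10^{-6}$, or $6\cdot10^{-7}$ if one input is taken from flavor $SU(3)$. We derive the general CKM structure of the nonlocal contributions and estimate them to be at most a few times $10^{-7}$.
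\end{abstract}

\end{frontmatter}

\section{Introduction}

The angle $\gamma\equiv\arg(-V_{ud}V_{ub}^*/V_{cd}V_{cb}^*)$ of the Cabibbo-Kobayashi-Maskawa (CKM) unitarity triangle is measured through the interference of the transitions $b\to c\bar uq$ and $b\to u\bar cq$, with $q=s$ in $B\to DK$ and $q=d$ in $B\to D\pi$ decays~\cite{GLW,ADS,GGSZ}. Neither transition has a penguin contribution, and the hadronic parameters are fitted together with $\gamma$. The result therefore serves as a reference value in tests of the standard model (SM). The latest LHCb combination, which contains both classes of decays, gives $\gamma=(63.2^{+2.3}_{-2.2})^\circ$~\cite{LHCb26}.

Mixing and CP violation in the $D$ and $K$ systems can be measured and corrected for~\cite{reducible}. What remains is a shift $\delta\gamma$ of second order in the weak interaction. Brod and Zupan estimated its local part for $B\to DK$, found $\delta\gamma^{DK}\simeq2\cdot10^{-8}$, and concluded that $|\delta\gamma^{DK}|\lesssim10^{-7}$~\cite{BZ}.

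The corresponding limit for $B\to D\pi$, due to Brod~\cite{Brod}, is a thousand times weaker. Here the shift is proportional to $1/(C_1+C_2r_{A'})$, where $C_{1,2}$ are Wilson coefficients and $r_{A'}$ is a ratio of two hadronic matrix elements that cannot be calculated reliably. The denominator vanishes at $r_{A'}\approx4.6$, close to the value $3$ suggested by color counting. Ref.~\cite{Brod} adopted $r_{A'}=4.5$, obtained a shift of $9\cdot10^{-6}$, and inferred $|\delta\gamma^{D\pi}/\gamma|\lesssim10^{-4}$ in the absence of fine tuning. To our knowledge this limit has not been improved. The analogous ratio for $B\to DK$ is a main uncertainty in studies of new physics in tree-level decays~\cite{BLTW,LT}.

In this letter we show that $r_{A'}$ need not be calculated. The two operators that mediate $b\to u\bar cd$ are mapped onto each other by the exchange $u\leftrightarrow d$, and so are the decays $B^-\to\bar D^0\pi^-$ and $\bar B^0\to D^-\pi^+$. The two amplitudes thus determine both matrix elements. The flavor symmetry of the current-current operators is classic~\cite{GLAM}, and it has been used in a similar way to express electroweak penguin amplitudes in charmless decays through tree amplitudes~\cite{NR,GPY}. Applied here, it lowers the limit on the local shift by about two orders of magnitude and removes the assumption about fine tuning.

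We also recalculate the short-distance coefficient. Refs.~\cite{BZ,Brod} set $m_s=0$. However, the strange-quark loop is enhanced relative to the bottom-quark loop by $|V_{cd}/V_{ub}|^2\approx3600$, which outweighs $m_s^2/m_b^2\approx1/2900$. It is the larger of the two contributions, and it also changes the result for $B\to DK$.

We derive the Wilson coefficients in Sec.~\ref{sec:calc} and bound the shift that they induce in Sec.~\ref{sec:shift}. Sec.~\ref{sec:nonlocal} treats the nonlocal terms, and Sec.~\ref{sec:concl} contains our conclusions.

\section{Calculation of the electroweak corrections}
\label{sec:calc}

The analysis of $B^\mp\to D\pi^\mp$ decays determines the ratio
\begin{equation}\label{eq:z}
z_-=\frac{A(B^-\to\bar D^0\pi^-)}{A(B^-\to D^0\pi^-)}
\end{equation}
and its CP conjugate $z_+$. At first order in $G_F$ one has $z_\mp=r_Be^{i(\delta_B\mp\gamma)}$.\footnote{Depending on the $D$ decay mode, the tree-level phase differs from $\gamma$ by CKM phases of order $|V_{us}|^4$~\cite{reducible,Brod}. These are calculable and are not counted in $\delta\gamma$. As in Refs.~\cite{BZ,Brod}, we study corrections to the $B$ decay amplitudes only.} Second-order terms multiply $z_-$ by $1+\sum_nw_nt_n$ and $z_+$ by $1+\sum_nw_n^*t_n$, where the $w_n$ are ratios of CKM elements and the $t_n$ carry only strong phases. The real parts of the $w_n$ can be absorbed into $r_B$ and $\delta_B$. To linear order this leaves
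\begin{equation}\label{eq:Delta}
z_\mp=r_B\,e^{i[\delta_B\mp(\gamma+\Delta)]}\,,\qquad
\Delta=-\sum_n{\rm Im}(w_n)\,t_n\,.
\end{equation}
The shift in $\gamma$ is $\delta\gamma={\rm Re}\,\Delta$, while ${\rm Im}\,\Delta$ is the asymmetry between $|z_-|$ and $|z_+|$. Our bounds will hold for $|\Delta|$.

The numerator of Eq.~\eqref{eq:z} is governed by
\begin{equation}\label{eq:H}
{\cal H}=\frac{G_F}{\sqrt2}V_{ub}V_{cd}^*\,(C_1Q_1+C_2Q_2)
=\frac{G_F}{\sqrt2}V_{ub}V_{cd}^*\,(C_+Q_++C_-Q_-)\,,
\end{equation}
where
\begin{equation}\label{eq:Q}
Q_1=(\bar ub)_{V-A}(\bar dc)_{V-A}\,,\qquad Q_2=(\bar db)_{V-A}(\bar uc)_{V-A}\,,
\end{equation}
$Q_\pm=(Q_1\pm Q_2)/2$, and $C_\pm=C_1\pm C_2$. At leading-logarithmic order with five flavors, the coefficients and the $\overline{\rm MS}$ quark masses run as~\cite{BBL}
\begin{equation}\label{eq:run}
C_\pm(\mu)=\left[\frac{\alpha_s(M_W)}{\alpha_s(\mu)}\right]^{a_\pm},\quad
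a_+=\frac{6}{23}\,,\quad a_-=-\frac{12}{23}\,,\quad
m^2(\mu)\propto\alpha_s(\mu)^{24/23}\,.
\end{equation}
We write the local second-order correction as $C_\pm\to C_\pm+\Delta C_\pm\equiv C_\pm(1+\kappa_\pm)$.

We calculate $\kappa_\pm$ in the framework of Refs.~\cite{BZ,Brod}. Vertex and self-energy corrections are regarded as part of the renormalization of the CKM matrix. The leading logarithms of the $W$ box diagrams are generated by double insertions of current-current operators in the five-flavor theory. Insertions of penguin operators, whose coefficients are at most a few percent, are neglected. Unlike Refs.~\cite{BZ,Brod}, we keep all down-type quark masses.

The four external quarks can be distributed over the two vertices of a one-loop double insertion in two ways. If $b$ and $u$ meet at one vertex, the CKM factor is $V_{ub}V_{cd}^*|V_{ij}|^2$, which does not contribute to $\Delta$. The other possibility is the ladder $bc\to ij\to du$, with $i=u,c$ and $j=d,s,b$. Dropping the subscript $V-A$, its vertices are
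\begin{align}
{\cal H}_a&=\frac{G_F}{\sqrt2}V_{ib}V_{cj}^*\big[C_1(\bar\imath b)(\bar\jmath c)+C_2(\bar\jmath b)(\bar\imath c)\big]\,,\label{eq:Ha}\\
{\cal H}_b&=\frac{G_F}{\sqrt2}V_{uj}V_{id}^*\big[C_1(\bar di)(\bar uj)+C_2(\bar ui)(\bar dj)\big]\,.\label{eq:Hb}
\end{align}
Its CKM factor relative to the tree amplitude is
\begin{equation}\label{eq:X}
X_{ij}=\frac{V_{ib}V_{id}^*\,V_{uj}V_{cj}^*}{V_{ub}V_{cd}^*}\,,\qquad
\sum_{i=u,c,t}X_{ij}=\sum_{j=d,s,b}X_{ij}=0\,.
\end{equation}

The ultraviolet divergence of the ladder is a quadratic polynomial in masses and external momenta. Chirality forbids terms linear in $m_j$, and terms independent of $m_j$ cancel in the sum over $j$. Only the $m_j^2$ term survives, so we may set the external momenta to zero. Using $\gamma^\nu\gamma^\alpha\gamma^\mu P_L\otimes\gamma_\nu\gamma_\alpha\gamma_\mu P_L=16\,\gamma^\mu P_L\otimes\gamma_\mu P_L$, the $C_1^2$ part of $-i\int d^4x\,T\{{\cal H}_b(x){\cal H}_a(0)\}$ is $V_{ub}V_{cd}^*X_{ij}C_1^2Q_2$ times
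\begin{equation}\label{eq:loop}
-8iG_F^2\int\frac{d^4k}{(2\pi)^4}\frac{k^2}{(k^2-m_i^2)(k^2-m_j^2)}
\;\to\;\frac{G_F^2}{2\pi^2}\,m_j^2\log\frac{M_W^2}{\mu^2}\,.
\end{equation}
On the right we kept the $m_j^2$ term from loop momenta between $\mu$ and $M_W$.

The other three products of operators give the same integral with the same sign, since each has two open fermion lines and no closed one. In the $C_2^2$ term the $b$ line ends on $d$, which gives $Q_2$. In the two mixed terms it ends on $u$, which gives $Q_1$. The complete operator structure is therefore
\begin{equation}\label{eq:struct}
(C_1^2+C_2^2)\,Q_2+2C_1C_2\,Q_1=C_+^2Q_+-C_-^2Q_-\,.
\end{equation}

We now sum over $i$, using $X_{uj}+X_{cj}=-X_{tj}$. The homogeneous running of $\Delta C_\pm$ is that of $C_\pm$ and cancels in their ratio. The renormalization-group equation thus reads
\begin{equation}\label{eq:rge}
\frac{d\kappa_\pm}{d\log\mu^2}=\pm\frac{G_F}{\sqrt2\pi^2}\,C_\pm(\mu)\sum_jX_{tj}\,m_j^2(\mu)\,,
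\end{equation}
with $\kappa_\pm(M_W)=0$ at this order. With Eq.~\eqref{eq:run} and $d\alpha_s^{-1}/d\log\mu^2=23/(12\pi)$, the integration down to $\mu_b={\cal O}(m_b)$ is elementary:
\begin{equation}\label{eq:kappa}
\kappa_\pm=\mp\frac{G_F}{\sqrt2\pi^2}\,L_\pm\sum_jX_{tj}\,m_j^2(m_b)\,,\qquad
L_\pm=\frac{m^2(\mu_b)}{m^2(m_b)}\,\frac{12\pi}{\alpha_s(\mu_b)}\,\frac{\eta^{a_\pm}-\eta^{1/23}}{1-23a_\pm}\,,
\end{equation}
where $\eta=\alpha_s(M_W)/\alpha_s(\mu_b)$. Both $L_\pm$ tend to $\log(M_W^2/\mu_b^2)$ for $\alpha_s\to0$.

The imaginary parts are fixed by the Jarlskog invariant $J={\rm Im}(V_{us}V_{cb}V_{ub}^*V_{cs}^*)$~\cite{Jarlskog}:
\begin{equation}
\begin{split}
{\rm Im}X_{td}&=\frac{{\rm Im}(V_{tb}V_{ud}V_{td}^*V_{ub}^*)}{|V_{ub}|^2}=\frac{J}{|V_{ub}|^2}\,,\\
{\rm Im}X_{tb}&=\frac{{\rm Im}(V_{tb}V_{cd}V_{td}^*V_{cb}^*)}{|V_{cd}|^2}=-\frac{J}{|V_{cd}|^2}\,.
\end{split}
\end{equation}
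Together with $X_{ts}=-X_{td}-X_{tb}$ this gives
\begin{equation}\label{eq:K}
{\rm Im}\,\kappa_\pm=\pm KL_\pm\,,\quad
K=\frac{G_FJM^2}{\sqrt2\pi^2}\,,\quad
M^2=\frac{m_b^2-m_s^2}{|V_{cd}|^2}+\frac{m_s^2-m_d^2}{|V_{ub}|^2}\,,
\end{equation}
with all masses taken at the scale $m_b$. The second term in $M^2$ is the new one. The other three transitions follow from the relabelings $u\leftrightarrow c$ and $d\leftrightarrow s$, each of which reverses the sign of $J$. They are collected in Table~\ref{tab:K}.

\begin{table}
\centering
\renewcommand{\arraystretch}{2}
\begin{tabular}{cccc}
\hline
transition & $M^2$ & $M^2$ [GeV$^2$] & $10^8K$\\
\hline
$b\to u\bar cd$ & $\dfrac{m_b^2-m_s^2}{|V_{cd}|^2}+\dfrac{m_s^2-m_d^2}{|V_{ub}|^2}$ & $346+431$ & $2.03$\\
$b\to c\bar ud$ & $-\dfrac{m_b^2-m_s^2}{|V_{ud}|^2}-\dfrac{m_s^2-m_d^2}{|V_{cb}|^2}$ & $-18.4-3.4$ & $-0.057$\\
$b\to u\bar cs$ & $-\dfrac{m_b^2-m_d^2}{|V_{cs}|^2}+\dfrac{m_s^2-m_d^2}{|V_{ub}|^2}$ & $-18.5+431$ & $1.08$\\
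$b\to c\bar us$ & $\dfrac{m_b^2-m_d^2}{|V_{us}|^2}-\dfrac{m_s^2-m_d^2}{|V_{cb}|^2}$ & $346-3.4$ & $0.89$\\[4pt]
\hline
\end{tabular}
\caption{The coefficient $K$ in ${\rm Im}\,\kappa_\pm=\pm KL_\pm$ for the four tree-level transitions. Only the $m_b^2$ terms of the first and last rows were retained in Refs.~\cite{Brod} and~\cite{BZ}, respectively.}
\label{tab:K}
\end{table}

Our inputs~\cite{PDG} are $J=3.12\cdot10^{-5}$, $|V_{ub}|=3.73\cdot10^{-3}$, $|V_{cb}|=0.0418$, $|V_{us}|\simeq|V_{cd}|=0.225$, $|V_{ud}|\simeq|V_{cs}|=0.974$, $m_b(m_b)=4.183\,$GeV, $m_b/m_s=53.9$, and $m_s/m_d=20$. One-loop running from $\alpha_s(M_Z)=0.118$ gives $\alpha_s(m_b)=0.212$ and, for $\mu_b=m_b$, $\eta=0.567$, $C_1=1.10$, and $C_2=-0.24$. We then have
\begin{equation}\label{eq:L}
(L_+,L_-)=(5.32,\,7.22),\quad(4.03,\,5.05),\quad(2.91,\,3.41)
\end{equation}
for $\mu_b=m_b/2$, $m_b$, and $2m_b$, respectively. At $\mu_b=m_b$ the corrections for $b\to u\bar cd$ are
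\begin{equation}\label{eq:DC}
{\rm Im}\,\Delta C_1=-3.4\cdot10^{-8}\,,\qquad{\rm Im}\,\Delta C_2=10.4\cdot10^{-8}\,.
\end{equation}

As a check we compare with the full box diagram at zero external momenta and without QCD corrections~\cite{IL,BZ,Brod}. For $m_u=m_d=0$ it gives
\begin{equation}
\Delta C_2=-\frac{\sqrt2G_FM_W^2}{4\pi^2}\sum_{i=c,t}\,\sum_{j=s,b}X_{ij}\,\hat C(x_i,y_j)\,,
\end{equation}
where $x_i=m_i^2/M_W^2$, $y_j=m_j^2/M_W^2$, and
\begin{equation}
\hat C(x,y)=\frac{xy}{8}\left[\frac{9}{(x-1)(y-1)}+\left(\frac{(x-4)^2\log x}{(x-1)^2(x-y)}+(x\leftrightarrow y)\right)\right].
\end{equation}
The expansion $\hat C(x_t,y)=-2y\log y+{\cal O}(y)$ reproduces the sign and normalization of Eq.~\eqref{eq:kappa}. The factor $J/|V_{ub}|^2$ multiplies $\hat C(x_t,y_s)-\hat C(x_c,y_s)=-2y_s\log x_c+{\cal O}(y_s)$. The new term thus contains no $\log m_s$: its logarithm comes from perturbative scales.

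Ref.~\cite{Brod} quotes values corresponding to ${\rm Im}\,\Delta C_1\simeq-0.4\cdot10^{-8}$ and ${\rm Im}\,\Delta C_2\simeq-4\cdot10^{-8}$. Apart from updated inputs, Eq.~\eqref{eq:DC} differs from these for three reasons. First, the strange-quark term increases $M^2$ by a factor of $2.25$. Second, the definition $\beta=\arg(-V_{cd}V_{cb}^*/V_{td}V_{tb}^*)$ implies $X_{tb}=-|X_{tb}|e^{i\beta}$, whereas Ref.~\cite{Brod} has a plus sign. Third, we find $\Delta C_1/\Delta C_2=-0.32$ rather than $+0.1$.

Regarding the last point, Eq.~\eqref{eq:struct} agrees with the four equal anomalous dimensions printed in Ref.~\cite{Brod}. The numerical solution given there, however, coincides with that of Ref.~\cite{BZ}, where the $C_1C_2$ entry has the opposite sign, so that two insertions of $Q_+$ mix into $Q_-$. This is not possible: a $Q_+$ vertex that absorbs $b$ and $c$ is symmetric in these two flavors, and so is its counterterm.

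\section{The induced shift in $\gamma$}
\label{sec:shift}

Let $\widetilde{\cal H}$ be the Hamiltonian~\eqref{eq:H} with $Q_1$ and $Q_2$ interchanged, that is, with $Q_-\to-Q_-$. Any change of the Wilson coefficients can be written as
\begin{equation}\label{eq:dH}
\delta{\cal H}=\frac{\kappa_++\kappa_-}{2}\,{\cal H}+\frac{\kappa_+-\kappa_-}{2}\,\widetilde{\cal H}\,.
\end{equation}
The only unknown matrix element is that of $\widetilde{\cal H}$.

In the isospin limit, the unitary operator $S$ that exchanges the $u$ and $d$ fields is a symmetry of QCD. Eq.~\eqref{eq:Q} shows that $SQ_1S^\dagger=Q_2$ and $SQ_2S^\dagger=Q_1$, and hence $S\widetilde{\cal H}S^\dagger={\cal H}$. On the mesons, $S$ acts as
\begin{equation}
B^-(b\bar u)\to\bar B^0(b\bar d)\,,\qquad\bar D^0(u\bar c)\to D^-(d\bar c)\,,\qquad\pi^-(d\bar u)\to\pi^+(u\bar d)\,,
\end{equation}
which also fixes our phase convention for these states. Inserting $S^\dagger S=1$ on both sides of $\widetilde{\cal H}$ gives
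\begin{equation}\label{eq:iso}
\langle\bar D^0\pi^-|\widetilde{\cal H}|B^-\rangle=\langle D^-\pi^+|{\cal H}|\bar B^0\rangle\,.
\end{equation}
The right-hand side is the physical amplitude of the doubly Cabibbo-suppressed decay $\bar B^0\to D^-\pi^+$. Eq.~\eqref{eq:iso} uses neither factorization nor a heavy-quark expansion, and it includes all annihilation and rescattering effects.

Eqs.~\eqref{eq:Delta}, \eqref{eq:dH}, and~\eqref{eq:iso} give the contribution of the numerator of $z_-$ to $\Delta$,
\begin{equation}\label{eq:master}
\Delta_u=-\frac{1+\rho}{2}\,{\rm Im}\,\kappa_+-\frac{1-\rho}{2}\,{\rm Im}\,\kappa_-\,,\qquad
\rho\equiv\frac{A(\bar B^0\to D^-\pi^+)}{A(B^-\to\bar D^0\pi^-)}\,.
\end{equation}
In the SM, by Eq.~\eqref{eq:K},
\begin{equation}\label{eq:Du}
\Delta_u=\frac K2\big[(L_--L_+)-(L_++L_-)\,\rho\big]\,.
\end{equation}
Isospin breaking enters only through Eq.~\eqref{eq:iso}, at the usual percent level. A cancellation in the denominator of $\rho$ cannot increase this relative error, because the denominator is the physical amplitude itself.

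The denominator of $z_-$ contributes a term of the form~\eqref{eq:Du} with the opposite sign, with $K$ from the second row of Table~\ref{tab:K}, and with $\rho$ replaced by
\begin{equation}
\rho_c=\frac{\langle D^0\pi^-|C_1Q_2'+C_2Q_1'|B^-\rangle}{\langle D^0\pi^-|C_1Q_1'+C_2Q_2'|B^-\rangle}\,.
\end{equation}
Here $Q_{1,2}'$ are the operators~\eqref{eq:Q} with $u\leftrightarrow c$. Adding the two terms at $\mu_b=m_b$, we obtain
\begin{equation}\label{eq:result}
\delta\gamma^{D\pi}=\big(1.1-9.2\,{\rm Re}\,\rho-0.26\,{\rm Re}\,\rho_c\big)\cdot10^{-8}\,.
\end{equation}

The ratio $\rho_c$ is not fixed by isospin, but it matters little. Its coefficient is 35 times smaller than that of $\rho$, and its denominator is the color-allowed amplitude. Naive factorization gives $\rho_c\approx0.1$ for pion emission alone, and $\rho_c=1$ if the pion- and $D$-emission matrix elements are equal. We allow $|\rho_c|\le5$. This is our only dynamical assumption about the local matrix elements, and $|\rho_c|$ would have to exceed 100 to double either of the bounds below.

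The modulus of $\rho$ follows from data. With $r_0=|A(\bar B^0\to D^-\pi^+)/A(\bar B^0\to D^+\pi^-)|$ we have
\begin{equation}\label{eq:rho}
|\rho|=R\,\frac{r_0}{r_B}\,,\qquad
R=\left[\frac{\tau_{B^-}\,{\cal B}(\bar B^0\to D^+\pi^-)}{\tau_{B^0}\,{\cal B}(B^-\to D^0\pi^-)}\right]^{1/2}=0.765\pm0.015\,.
\end{equation}
We used the branching fractions $(2.51\pm0.08)\cdot10^{-3}$ and $(4.61\pm0.10)\cdot10^{-3}$ and the lifetime ratio $1.076$~\cite{PDG}. LHCb finds $r_B=(4.9^{+0.5}_{-0.4})\cdot10^{-3}$, with the 95.4\% CL interval $[4.0,5.8]\cdot10^{-3}$~\cite{LHCb26}.

There are two determinations of $r_0$. The time-dependent CP asymmetries in $B^0\to D^\mp\pi^\pm$ give $r_0=0.030^{+0.014}_{-0.012}$ in the combination of Ref.~\cite{LHCb21}, without hadronic theory input; the 95.4\% CL interval ends at $0.066$. Flavor $SU(3)$ and the $B^0\to D_s^+\pi^-$ rate give $r_0=0.0163\pm0.0007\pm0.0007\pm0.0033$, where the last error allows for 20\% nonfactorizable symmetry breaking~\cite{LHCbDs}. The second value corresponds to $|\rho|=2.5\pm0.6$. Taking each of $R$, $r_0$, and $r_B$ at the unfavorable end of its two-standard-deviation range, we find
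\begin{equation}\label{eq:rhobound}
|\rho|<13.2\quad\text{(isospin)}\,,\qquad|\rho|<4.7\quad\text{(isospin and $SU(3)$)}\,.
\end{equation}

This excludes the near-cancellation considered in Ref.~\cite{Brod}. The ratio used there, $r_{A'}=\langle\bar D^0\pi^-|Q_2|B^-\rangle/\langle\bar D^0\pi^-|Q_1|B^-\rangle$, is related to ours by
\begin{equation}\label{eq:rA}
\rho=\frac{C_1r_{A'}+C_2}{C_1+C_2r_{A'}}\,.
\end{equation}
The value $r_{A'}=4.5$ means $\rho>200$ and thus $r_0>1$. The doubly suppressed $\bar B^0$ decay would then be more frequent than the favored one.

To bound the shift we take the largest coefficients in Eq.~\eqref{eq:L}, those for $\mu_b=m_b/2$:
\begin{equation}
|\Delta|\le\big(2.0+12.7\,|\rho|+0.36\,|\rho_c|\big)\cdot10^{-8}\,.
\end{equation}
With Eq.~\eqref{eq:rhobound} and $\gamma=1.10$, the local contribution satisfies
\begin{equation}\label{eq:bound}
\left|\frac{\delta\gamma^{D\pi}}{\gamma}\right|<
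\begin{cases}
1.6\cdot10^{-6}&\text{(isospin)}\,,\\
6\cdot10^{-7}&\text{(isospin and $SU(3)$)}\,,
\end{cases}
\end{equation}
for arbitrary strong phases. Central inputs with $|\rho|=2.5$ give $|\Delta|\approx2\cdot10^{-7}$, so the second limit is within a factor of about three of the size of the CP-odd amplitude itself. The phase of $\rho$ is also accessible, up to discrete ambiguities. It is a combination of $\delta_B$, the strong phase in $B^0\to D^\mp\pi^\pm$, and an angle of the isospin triangle of the favored $B\to D\pi$ amplitudes.

The same steps apply to $B\to DK$. The last two rows of Table~\ref{tab:K} give
\begin{equation}\label{eq:DK}
\delta\gamma^{DK}=\big(0.1-4.9\,{\rm Re}\,\rho^K+4.0\,{\rm Re}\,\rho_c^K\big)\cdot10^{-8}\,,
\end{equation}
where $\rho^K$ and $\rho_c^K$ are the corresponding ratios of matrix elements. The relevant exchange is now $u\leftrightarrow s$, so that in the $SU(3)$ limit
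\begin{equation}\label{eq:rhoK}
\rho^K=\frac{A(\bar B_s^0\to D_s^-K^+)}{A(B^-\to\bar D^0K^-)}\,.
\end{equation}
We evaluate the modulus as in Eq.~\eqref{eq:rho}. The inputs are $r_B^{DK}=0.0958$~\cite{LHCb26}, $r_{B_s}^{D_sK}=0.31^{+0.10}_{-0.09}$~\cite{LHCb21}, ${\cal B}(B^-\to D^0K^-)=3.64\cdot10^{-4}$, the summed ${\cal B}(B_s^0\to D_s^\mp K^\pm)=2.25\cdot10^{-4}$, and $\tau_{B^-}/\tau_{B_s}=1.08$~\cite{PDG}. They give $|\rho^K|=2.5\pm0.7$, where the error is experimental only. Since U-spin predicts $\rho^K=\rho$, this is an independent check of our value of $|\rho|$.

The $\rho^K$ term in Eq.~\eqref{eq:DK} is almost entirely due to the strange-quark loop. Depending on the phase of $\rho^K$ it can reach about $1.2\cdot10^{-7}$, six times the total estimated in Ref.~\cite{BZ}.

\section{Nonlocal contributions}
\label{sec:nonlocal}

Like Refs.~\cite{BZ,Brod}, we have so far omitted the matrix elements of the double insertions at the scale $\mu_b$. They contain no large logarithm and cancel the $\mu_b$ dependence in Eq.~\eqref{eq:L}. They need a closer look, because $J/|V_{ub}|^2\approx2.2$ provides no CKM suppression. A term of order $G_Fm_b^2/(\sqrt2\pi^2)$ with this factor would shift $\gamma$ by several times $10^{-5}$. We now show that the factor always comes with U-spin breaking.

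Every contribution to $A(B^-\to\bar D^0\pi^-)$ with two $W$ exchanges is a CKM-independent amplitude times a monomial with two factors of $V$ and two of $V^*$. Flavor conservation in QCD and QED requires the monomial to transform like $V_{ub}V_{cd}^*$ under rephasings of the quark fields. The two $V$ therefore carry row indices $\{u,i\}$ and column indices $\{b,j\}$, while the two $V^*$ carry $\{c,i\}$ and $\{d,j\}$. There are four ways to pair these indices. Divided by $V_{ub}V_{cd}^*$, they are
\begin{equation}
|V_{ij}|^2\,,\qquad X_{ij}\,,\qquad
Y_{ij}=\frac{V_{uj}V_{ij}^*V_{ib}}{V_{ub}}\,,\qquad
Z_{ij}=\frac{V_{cj}^*V_{ij}V_{id}^*}{V_{cd}^*}\,.
\end{equation}
The $X_{ij}$ are not independent, since $X_{id}=Y_{id}$, $X_{ib}=Z_{ib}$, and $X_{is}=-Y_{id}-Z_{ib}$. The products $|V_{ub}|^2Y_{ij}$ and $|V_{cd}|^2Z_{ij}$ are rephasing-invariant quartets, with imaginary parts $0$ or $\pm J$. Hence, to all orders in QCD,
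\begin{equation}\label{eq:general}
\Delta_u=\frac{J}{|V_{cd}|^2}\,h_1+\frac{J}{|V_{ub}|^2}\,h_2\,,
\end{equation}
where $h_1$ and $h_2$ do not depend on the CKM matrix.

For $m_s=m_d$, QCD and QED are invariant under $U(2)$ rotations of $d$ and $s$ (see Ref.~\cite{Gronau} for related uses of U-spin and CKM unitarity). The $B^-$ and $\bar D^0$ are singlets, and $(\pi^-,K^-)$ is a doublet. One light column index must then be the free index $d$, and any other pair of light indices must be summed over $d$ and $s$. Unitarity gives
\begin{equation}
\sum_{j=d,s}X_{ij}=-Z_{ib}\,,\quad
\sum_{j=d,s}Y_{ij}=\delta_{iu}-|V_{ib}|^2\,,\quad
\sum_{j=d,s}Z_{ij}=\delta_{ic}-Z_{ib}\,.
\end{equation}
The terms with $j=b$ are $Y_{ib}=|V_{ib}|^2$ and $X_{ib}=Z_{ib}$. The only complex quantities left are the $Z_{ib}$, and therefore\footnote{Weak $K^-$--$\pi^-$ mixing on the external leg has a vanishing energy denominator in this limit. Its CKM factors are the $Z_{is}$, so it does not enter $h_2$.}
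\begin{equation}\label{eq:h2}
h_2=0\qquad\text{for}\qquad m_s=m_d\,.
\end{equation}
Eq.~\eqref{eq:K} is an instance of Eqs.~\eqref{eq:general} and~\eqref{eq:h2}. For the favored amplitude the two CKM factors are $J/|V_{ud}|^2$ and $J/|V_{cb}|^2$, smaller by factors of about 19 and 130.

For the size of the nonlocal terms we can give only estimates. In $h_1$ they lack the logarithm of the local term, and the scale variation included in Eq.~\eqref{eq:bound} should account for them. The same holds for the hard part of $h_2$, where chirality enforces a factor $m_s^2$.

The long-distance part of $h_2$ can be linear in $m_s$. To gauge it we consider the chain $B^-\to\bar K^0\pi^-$, $\bar K^0\to\bar D^0$, in which the large $b\to s$ penguin amplitude is followed by the transition $s\bar d\to u\bar c$. Its CKM factor is $Y_{ts}$. Factorizing the second step and neglecting off-shell effects in the first, we find a relative amplitude
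\begin{equation}
\left|\frac{A(B^-\to\bar K^0\pi^-)}{A(B^-\to\bar D^0\pi^-)}\right|
\frac{G_F}{\sqrt2}\,|V_{us}V_{cd}\,a_2|\,\frac{f_Kf_Dm_D^2}{m_D^2-m_K^2}\approx2\cdot10^{-7}\,|a_2|\,.
\end{equation}
The first factor is about 14, from $r_B$ and ${\cal B}(B^-\to\bar K^0\pi^-)=2.4\cdot10^{-5}$, and we used $f_K=156\,$MeV and $f_D=212\,$MeV~\cite{PDG}. The effective color-suppressed coefficient in charm decays is $|a_2|\approx0.5$~\cite{BSW}. This channel thus contributes about $10^{-7}$, before the cancellation against nonstrange channels implied by Eq.~\eqref{eq:h2}. Allowing for further intermediate states, we expect the nonlocal terms not to exceed a few times $10^{-7}$.

\section{Summary and Conclusion}
\label{sec:concl}

The electroweak uncertainty of $\gamma$ from $B\to D\pi$ decays has been dominated by one unknown ratio of hadronic matrix elements. We have shown that isospin fixes it in terms of the $\bar B^0\to D^-\pi^+$ and $B^-\to\bar D^0\pi^-$ amplitudes. We have also obtained the resummed short-distance coefficients in closed form, including a strange-quark term that exceeds the bottom-quark term known before.

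For the local leading-logarithmic contribution, the quantity calculated in Ref.~\cite{Brod}, present data give
\begin{equation}
\big|\delta\gamma^{D\pi}/\gamma\big|<1.6\cdot10^{-6}\,,
\end{equation}
and $6\cdot10^{-7}$ with the $SU(3)$ value of $r_0$. We have determined the CKM structure of the nonlocal terms exactly, but their size is an estimate and not a bound. Including them, we expect a total of $|\delta\gamma^{D\pi}/\gamma|\lesssim{\cal O}(10^{-6})$, in place of ${\cal O}(10^{-4})$. For $B\to DK$, the commonly quoted $10^{-7}$ should be read as the natural size of the shift rather than as a safe upper limit.

Eq.~\eqref{eq:master} holds for any small complex change of $C_1$ and $C_2$. Together with Eqs.~\eqref{eq:rA} and~\eqref{eq:rhoK}, it allows the model estimates of $r_{A'}$ in the new-physics analyses of Refs.~\cite{BLTW,LT} to be replaced by data.

\end{document}
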